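\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem*{standing assumption}{Standing Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ru}{R_u^{\R}}
\newcommand{\Rs}{R_s^{\R}}

\begin{document}
\title[Real Ruelle algebras from solenoids]
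{Real $K$-theory of Ruelle algebras\\ from generalized solenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the real Ruelle algebras of irreducible Smale spaces.
Every real form of a complex Ruelle algebra comes from a mixing Wieler
solenoid of dimension at most four, and Wieler solenoids of dimension at most
three do not suffice. The stable and unstable real Ruelle algebras are dual to
each other. For orientable one-dimensional solenoids we compute both, and they
are never isomorphic.
\end{abstract}

\maketitle

\section{Introduction}
Ruelle and Putnam attached $C^*$-algebras to the stable and unstable
equivalence relations of a Smale space $(X,\varphi)$ (\cite{pu1,pusp,ru}).
Their crossed products by $\varphi$ are the {\it Ruelle algebras}
$R_s(X,\varphi)$ and $R_u(X,\varphi)$. If $X$ is infinite and irreducible,
these are stable Kirchberg algebras satisfying the UCT. For a shift of finite
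type they are stabilized Cuntz-Krieger algebras.

For an orientable one-dimensional solenoid with adjacency matrix $M$,
Yi proved that both Ruelle algebras have
$K_0=\Z\oplus\mathrm{Coker}(I-M)$ and $K_1=\Z\oplus\mathrm{Ker}(I-M)$, and
concluded that they are isomorphic (\cite{yi}). Thomsen treated non-orientable
solenoids as well (\cite{th}). The duality theorem of Kaminker, Putnam and
Whittaker (\cite{kpw}), together with the finite rank theorem of Proietti and
Yamashita (\cite{py}), shows for every irreducible Smale space that
$R_s\cong R_u$ and that $K_0$ and $K_1$ are finitely generated of equal rank.
Putnam showed that all such pairs of groups occur (\cite{pu3}).
So the complex Ruelle algebras are completely known.

A groupoid $C^*$-algebra has more structure than these results see.
It is the complexification of the closure of the real-valued functions, and we
write $\Rs$ and $\Ru$ for the real Ruelle algebras obtained in this way.
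By a theorem of Boersema, Ruiz and Stacey (\cite{brs}) such an algebra $A$ is
classified by its real $K$-theory, regarded as a module $\K(A)$ over the
spectrum $KO$. Real $K$-theory has been computed for higher-rank graph algebras
(\cite{bg}), but we know of no earlier treatment of Smale spaces beyond the
Cuntz-Krieger case.

In this paper we carry the computation, the isomorphism problem and the range
problem over to the real algebras. For an orientable one-dimensional solenoid
we find
$$
\K(\Ru)\simeq E_M\oplus\Sigma KO\oplus\Sigma^2KO
\quad\text{and}\quad
\K(\Rs)\simeq E_M\oplus KO\oplus\Sigma^{-1}KO,
$$
where $E_M$ is the cone of $I-M$ on $KO^n$. Complexification recovers Yi's
groups, but Yi's isomorphism can never be chosen real.
Our main result, theorem \ref{main}, is that {\it every real form of every
complex Ruelle algebra is the real unstable Ruelle algebra of a mixing Smale
space with totally disconnected stable sets and dimension at most four}.
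The bound four is optimal for such spaces (theorem \ref{sharp}).
The real stable Ruelle algebra is always the dual real form, so we obtain all
pairs $(\Rs,\Ru)$ and an exact criterion for $\Rs\cong\Ru$
(corollary \ref{pairs}).

The proof has an algebraic half and a geometric half.
In the first we show that a finite $KO$-module of Euler characteristic zero is
the cone of an endomorphism, and that the endomorphism can be taken to come
from a finite spectrum with cells in five consecutive dimensions.
This rests on Bousfield's work (\cite{bo}). Cones of endomorphisms are the
``degenerations of zero'' of Saor\'{\i}n and Zimmermann, who show that in
general the Euler characteristic is not the only obstruction (\cite{sz}).
In the second half we turn such an endomorphism into a Smale space, using
branched complexes and a flattening condition in the manner of Williams
(\cite{wi}) and Anderson and Putnam (\cite{ap}).

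The paper is arranged as follows. Section 2 contains the algebra.
In section 3 we construct the solenoids and compute the real $K$-theory of
their unstable Ruelle algebras. In section 4 we treat one-dimensional
solenoids, prove the realization and duality theorems, and show that dimension
four is needed.

\section{Modules over real $K$-theory}
As general references for real $K$-theory we use \cite{boe,lns,sc}.

\subsection*{Real $K$-theory}
For a separable real $C^*$-algebra $A$, let $\K(A)$ be its $K$-theory
spectrum, so that $\pi_n\K(A)=KO_n(A)$. This is a lax monoidal functor from
real $KK$-theory to $KO$-modules (\cite{lns}). For a finite pointed complex $G$
we have $\K(C_0(G\setminus *))=KO\wedge DG$, where $D$ denotes the dual of a
spectrum or of a module. We write $F/g$ for the cone of an endomorphism $g$ of
$F$. The Pimsner-Voiculescu sequence reads
$\K(A\rtimes_\alpha\Z)\simeq\K(A)/(1-\alpha)$.

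Put $KU_*E=\pi_*(KU\wedge_{KO}E)$, so that $KU_*\K(A)=K_*(A\otimes\C)$.
By Wood's theorem $KU$ is the cone of $\eta\colon\Sigma KO\to KO$.
Since $\eta^3=0$ in $\pi_*KO$, {\it a map of $KO$-modules is an equivalence as
soon as it is an isomorphism on $KU_*$}.
The cone $KT$ of $\eta^2$ satisfies $\Sigma^4KT\simeq KT$. The homotopy groups,
starting in degree zero, are
$$
KO:\ \Z,\ \Z/2,\ \Z/2,\ 0,\ \Z,\ 0,\ 0,\ 0;
\qquad KT:\ \Z,\ \Z/2,\ 0,\ \Z .
$$

\begin{theorem}[{\cite[10.2]{brs}}]\label{class}
Suppose that $A$ and $B$ are real $C^*$-algebras whose complexifications are
stable Kirchberg algebras satisfying the UCT. Then $A\cong B$ if and only if
$\K(A)\simeq\K(B)$.
\end{theorem}

The theorem is stated in \cite{brs} in terms of united $K$-theory. That
invariant consists of the homotopy groups of the products of $\K(A)$ with $KO$,
$KU$ and $KT$, with their natural operations, and so depends only on $\K(A)$.

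\begin{lemma}\label{cones}
Let $g$ and $g'$ be endomorphisms of $KO$-modules $F$ and $F'$, and let
$\lambda\colon F\to F'$ satisfy $\lambda g\simeq g'\lambda$. If $\lambda$ induces
an isomorphism $\varinjlim(\pi_*F,g)\to\varinjlim(\pi_*F',g')$, then
$F/(1-g)\simeq F'/(1-g')$.
\end{lemma}
\begin{proof}
Inverting $g$ changes neither the kernel nor the cokernel of $1-g$.
Apply the five lemma to a map of cones induced by $\lambda$.
\end{proof}

The next lemma is a form of Connes's Thom isomorphism (\cite{co}).

\begin{lemma}\label{thom}
Suppose that $\R^d$ acts on a second countable locally compact space $\Omega$.
There is an equivalence
$\K(C_0(\Omega)\rtimes\R^d)\simeq\Sigma^d\K(C_0(\Omega))$ with the following
property. If $h\colon\Omega\to\Omega$ is proper and $h(\xi+v)=h(\xi)+mv$ for a
constant $m>0$, then the endomorphism $\beta_h(b)(\xi,v)=m^db(h\xi,mv)$
corresponds to $h^*$.
\end{lemma}
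\begin{proof}
Let $v$ act on $\Omega\times[0,1]$ by $(\xi,s)\mapsto(\xi+sv,s)$. The map
$\beta_h$ extends to the crossed product of this action. By the naturality of
the Thom isomorphism, the evaluations at $s=0$ and $s=1$ are isomorphisms on
complex $K$-theory, and hence equivalences on $\K$. At $s=0$ the algebra is
$C_0(\Omega)\otimes C^*(\R^d)$, and $\beta_h$ is the product of $h^*$ with a
dilation, which is homotopic to the identity. By real Bott periodicity,
tensoring with the real group algebra $C^*(\R^d)$ acts on $\K$ as $\Sigma^d$.
\end{proof}

\subsection*{Cones of endomorphisms}
We call a $KO$-module $E$ {\bf finite} if $KU_0E$ and $KU_1E$ are finitely
generated, and then put $\chi(E)=\rank KU_0E-\rank KU_1E$. It is
{\bf torsion-free} if these groups are also free. Write
$$
P_k=\Sigma^kKO,\qquad U_k=\Sigma^kKU,\qquad T_k=\Sigma^kKT,
$$
with indices modulo $8$, $2$ and $4$, respectively. A finite sum of copies of
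$U_0$ and $U_1$ is called {\bf induced}.

\begin{theorem}[{\cite[3.2]{bo}}]\label{bous}
Every torsion-free module is a finite sum of modules $P_k$, $U_k$ and $T_k$.
\end{theorem}

Bousfield's statement is that the united $K$-theory of such a module is free.
A basis defines the required equivalence.

A cofibre sequence $N\to N'\to C$ of torsion-free modules is {\bf exact} if
$KU_*N\to KU_*N'$ is injective.

\begin{lemma}\label{seq}
Besides the trivial sequences \textup{(0)} $N\to N\to0$, there are exact
sequences
\begin{itemize}
\item[(1)] $P_k\to U_k\to P_{k+2}$,
\item[(2)] $P_k\to T_k\to P_{k+3}$,
\item[(3)] $T_k\to U_0\oplus U_1\to T_{k+2}$,
\item[(4)] $T_k\to U_k\oplus P_{k+3}\to P_{k+2}$,
\item[(5)] $T_k\to U_k\oplus P_{k+3}\oplus P_{k-1}\to T_{k-1}$.
\end{itemize}
\end{lemma}
\begin{proof}
The first two are the cofibre sequences of $\eta$ and $\eta^2$, and (3) is the
product of (1) with $KT$. The map $P_k\to U_k$ kills $\eta^2$, so it extends to
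$\zeta\colon T_k\to U_k$. Let $q\colon T_k\to P_{k+3}$ be the map in (2). Then
$(\zeta,q)$ is a map over $P_{k+3}$ which induces $P_k\to U_k$ on fibres.
This gives (4).

For (5), add the component $q'\colon T_k\simeq T_{k-4}\to P_{k-1}$. The cone is
an extension of $P_{k+2}$ by $P_{k-1}$, classified by an element of
$\pi_2KO=\{0,\eta^2\}$. If that element were zero, $q'$ would extend over
$U_k\oplus P_{k+3}$. But on $KU_*$ the map $q'$ is onto, while maps
$U_k\to P_{k-1}$ vanish by parity and maps $P_{k+3}\to P_{k-1}$ are divisible by
two. So the element is $\eta^2$, and the cone is $T_{k-1}$.
\end{proof}

Put $r_k(E)=\rank\pi_kE$. This depends only on $k$ modulo $4$.

\begin{lemma}\label{bal}
If $N$ is torsion-free and $r_k(N)=r_{k+2}(N)$ for all $k$, then there is an
exact sequence $N\to C\oplus J'\to C$ with $J'$ induced.
\end{lemma}
\begin{proof}
The conclusion passes to direct sums and is trivial for induced modules.
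The vector $(r_0-r_2,r_1-r_3)$ is $\pm(1,0)$ or $\pm(0,1)$ for $P_k$, and it is
$(\pm1,\pm1)$ for $T_k$. The vectors of the summands of $N$ add up to zero.

Remove pairs of summands with opposite vectors. The remaining $T$'s are then
copies of $T_k$ and $T_{k+1}$ for a single $k$. If both occur, there are two
summands $P_j$ with $j\equiv k+2\pmod 4$, and we remove these four modules.
If only $T_k$ occurs, there are summands $P_j$ and $P_{j'}$ with $j\equiv k+2$ and
$j'\equiv k+1\pmod4$, and we remove these three. Since $T_k\simeq T_{k+4}$, we may
choose $k$ so that $j\equiv k+2\pmod8$. Hence $N$ is a sum of an induced module
and modules in the first column below.
$$
\begin{array}{l|l|l}
N&\text{sequences}&C\\ \hline
P_k\oplus P_{k+2}&(1),(0)&P_{k+2}\\
T_k\oplus T_{k+2}&(3),(0)&T_{k+2}\\
T_k\oplus P_{k+2}\oplus P_{k+1}&(4),(0),(1)&P_{k+2}\oplus P_{k+3}\\
T_k\oplus P_{k+2}\oplus P_{k+5}&(3),(2),(0)&T_{k+2}\oplus P_{k+5}\\
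T_k\oplus T_{k+1}\oplus P_{k+2}\oplus P_{k+2}&(4),(4),(0),(1)
 &P_{k+2}\oplus P_{k+3}\oplus P_{k+4}\\
T_k\oplus T_{k+1}\oplus P_{k+2}\oplus P_{k+6}&(0),(5),(1),(1)
 &T_k\oplus P_{k+4}\oplus P_k
\end{array}
$$
In each row, apply the listed sequences of lemma \ref{seq} to the summands in
order and take the direct sum.
\end{proof}

\begin{proposition}\label{endo}
If $E$ is finite and $\chi(E)=0$, then $E\simeq F/g$ for an endomorphism $g$ of a
torsion-free module $F$.
\end{proposition}
\begin{proof}
Let $V_k=\pi_kE\otimes\Q$. Then $KU_kE\otimes\Q=V_k\oplus V_{k-2}$, and the two
summands are the eigenspaces of the conjugation $\psi$. So
$r_0(E)+r_2(E)=r_1(E)+r_3(E)$. Match the elements of a basis of $V_0\oplus V_2$
with those of a basis of $V_1\oplus V_3$, both bases being homogeneous, and let
$a_k$ count the pairs with degrees $k$ and $k+1$. Then $r_k(E)=a_k+a_{k-1}$ for
$k\in\Z/4$. Choose subspaces $V_k'\subset V_k$ of dimension $a_k$, and let
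$L_k\subset KU_kE$ be the preimage of $V_k'\oplus V'_{k-2}$. The graded subgroup
$L$ is $\psi$-invariant, and $KU_*E/L$ is free.

The module $KU$ is self-dual, and its endomorphisms are spanned by $1$ and
$\psi$. So an element $x\in KU_kE$ defines a map $U_k\to E$ whose image on $KU_k$
is spanned by $x$ and $\psi x$. Using generators of $L$, we obtain an induced
module $J$ and a map $J\to E$ with image $L$ on $KU_*$. Let $N$ be its fibre.
Then $KU_*N$ is an extension of a subgroup of $KU_*J$ by $KU_{*+1}E/L$, so $N$ is
torsion-free. Moreover
$$
r_k(N)=(r_k(J)-a_k)+(r_{k+1}(E)-a_{k+1})=r_k(J).
$$
Thus lemma \ref{bal} gives an exact sequence $N\to C\oplus J'\to C$. Comparing the
ranks of $KU_0$ and $KU_1$ shows that $J'\simeq J$.

A map from a torsion-free module to an induced module is determined by its
effect on $KU_*$. So $\Sigma^{-1}C\to N\to J$ is zero, and $N\to J$ extends to
$C\oplus J'$. Together with the map to $C$, the extension gives a map
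$g\colon C\oplus J'\to C\oplus J$ over $C$ which induces $N\to J$ on fibres.
Therefore the cone of $g$ is $E$.
\end{proof}

\subsection*{Lifting to finite spectra}
Bousfield realized finitely generated united $K$-theory modules by finite
complexes (\cite{bo}). We need to realize maps as well, and to control
dimensions.

\begin{theorem}\label{alg}
If $E$ is finite and $\chi(E)=0$, then $E\simeq KO\wedge(Y/h)$ for an
endomorphism $h$ of a finite spectrum $Y$ whose cells have dimensions between
$0$ and $4$.
\end{theorem}
\begin{proof}
By theorem \ref{bous} and proposition \ref{endo}, it is enough to write each
module $B\in\{P_k,U_k,T_k\}$ as $KO\wedge Y_B$, with $Y_B$ as in the statement, in
such a way that every map $B\to B'$ lifts to a map $Y_B\to Y_{B'}$.

\smallskip\noindent{\it Objects}.
Let $\tau B$ be the connective cover of $B$. It is a $ko$-module, and
$KO\wedge_{ko}\tau B\simeq B$. For a $ko$-module $N$ put
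$H_*N=\pi_*(H\Z\wedge_{ko}N)$. Now $ku$ is the cone of $\eta$ on $ko$, and $H\Z$ is
the cone of the Bott map $\Sigma^2ku\to ku$. It follows that $H_*B=0$. It also
follows that if $\pi_nN=0$ for $n\ge0$, then $H_nN=0$ for $n>4$ and
$H_4N=\pi_{-1}N$. Applying this to the cone of $\tau B\to B$, we get natural
isomorphisms
$$
H_0\tau B=\pi_0B,\qquad H_3\tau B=\pi_{-1}B,\qquad H_n\tau B=0\ \text{ for }n>3.
$$
So $\tau B$ is a finite cell $ko$-module with cells in dimensions $0$ to $4$, and
no $4$-cells are needed if $\pi_{-1}B$ is free. The cone $ko/\mathbb S$ of the unit
map is $3$-connected, so the attaching maps lift, one after another, to maps of
spectra. Thus $\tau B\simeq ko\wedge Y_B$. Since $\pi_{-1}P_4=0$, we have
$\tau P_5=\Sigma\tau P_4$, and we take $Y_{P_5}=\Sigma Y_{P_4}$.

\smallskip\noindent{\it Maps}.
A map $x\colon B\to B'$ gives $\tau x\colon Y_B\to ko\wedge Y_{B'}$. It lifts if its
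image $o(x)$ in
$$
[Y_B,(ko/\mathbb S)\wedge Y_{B'}]
=\mathrm{Ext}\bigl(\pi_{-1}B,\ \pi_0B'\otimes\pi_4(ko/\mathbb S)\bigr)
$$
vanishes. By naturality, $o(xy)=y^*o(x)$ if $o(y)=0$, and $o(xy)=x_*o(y)$ if
$o(x)=0$. The obstruction group is zero unless
$$
B\in\{P_5,P_6,T_2\}\quad\text{and}\quad
B'\in\{P_0,P_4,P_6,P_7,U_0,T_0,T_1,T_3\}.
$$
The map $P_6\to T_2$ of lemma \ref{seq}(2) is an isomorphism on $\pi_{-1}$. The maps
$U_0\to P_4$, $T_1\to P_4$, $T_3\to P_6$ and $\zeta\colon T_0\to U_0$ of the same
lemma are isomorphisms on $\pi_0$. The obstruction groups of all five maps are
zero. Composing with them, we may assume that $B\in\{P_5,P_6\}$ and
$B'\in\{P_0,P_4,P_6,P_7\}$.

The only nonzero maps left are the multiples of the identity of $P_6$, the map
$\eta\colon P_5\to P_4$, and the map $\eta^2\colon P_6\to P_4$. The second lifts by
our choice of $Y_{P_5}$. The third is the composite of the second with a map
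$P_6\to P_5$, which lifts because $\pi_0P_5=0$.
\end{proof}

\section{Smale spaces and real $C^*$-algebras from solenoids}

\subsection*{Smale spaces $(${\cite{pu1,pusp}}$)$}
An expansive homeomorphism $\varphi$ of a compact metrizable space $X$ has
{\it canonical coordinates} if for each $\epsilon>0$ the $\epsilon$-stable set of
$z$ meets the $\epsilon$-unstable set of $z'$ whenever $z$ and $z'$ are close
enough. In that case $(X,\varphi)$ is a Smale space for some compatible metric
(\cite{fr,red}). An infinite irreducible Smale space with totally disconnected
stable sets is called a {\bf Wieler solenoid} (\cite{wie}).

For a periodic orbit $O$, the unstable relation restricted to the stable set of
$O$ is an \'etale groupoid $G_u$, and $G_s$ is defined symmetrically. We let $\Ru$
and $\Rs$ be the real $C^*$-algebras of $G_u\rtimes\Z$ and $G_s\rtimes\Z$.
The imprimitivity bimodule of an equivalence of groupoids (\cite{mrw}) is defined
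over $\R$. So $\K(\Ru)$ and $\K(\Rs)$ can be computed from any equivalent
groupoids, and do not depend on $O$.

\begin{standing assumption}
From now on $C^*$-algebras are real unless the contrary is stated. We write
$\T=\R^9/4\Z^9$, triangulated by the hyperplanes $x_i\in\Z$ and $x_i-x_j\in\Z$.
\end{standing assumption}

\subsection*{Substitution systems}
Replacing $\Z$ by $\frac1m\Z$ in the equations of the hyperplanes gives a
subdivision $\T_m$ of $\T$, and multiplication by $m$ is a simplicial map
$\T_m\to\T$.

Let $\Gamma$ be a finite cell complex with a map $\pr\colon\Gamma\to\T$ which takes
each closed cell homeomorphically onto a simplex. We assume that each cell lies
in the image of a cellular section of $\pr$, and we distinguish one such image
$\T_*$, whose points are called {\bf blank}. A {\bf tile} is a $9$-cell which is
not in $\T_*$. Let $\Gamma_m$ be the subdivision of $\Gamma$ lying over $\T_m$.

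\begin{definition}
A {\bf substitution} of scale $m\ge2$ is a map $\omega\colon\Gamma\to\Gamma$ with
$\pr\circ\,\omega=m\cdot\pr$ which takes cells of $\Gamma_m$ onto cells of $\Gamma$
and satisfies the following conditions.
\begin{itemize}
\item[(S1)] ({\it Flattening}) There is $\epsilon>0$ such that
$\omega(x)=\omega(y)$ whenever $\pr x=\pr y$ and $d(x,y)<\epsilon$.
\item[(S2)] $\omega$ maps $\T_*$ and the $4$-skeleton of $\Gamma$ into $\T_*$.
\end{itemize}
\end{definition}

A {\bf cluster} is a lift $u\colon\R^9\to\Gamma$ of the quotient map $\R^9\to\T$
which takes simplices onto cells and is blank outside a compact set. It defines
a class $[u]\colon S^9\to\Gamma/\T_*$. Given a tile $\sigma$, regarded as a simplex
in $\R^9$, choose $m$ and $w\in4\Z^9$ so that $x\mapsto u(mx-w)$ is blank near
$\partial\sigma$ and outside $\sigma$. Using this formula on $\sigma$ and blank values
elsewhere, we obtain a substitution, the {\bf stamp} of $u$ in $\sigma$.
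On $\Gamma/\T_*$ it induces $[u]q_\sigma$, where $q_\sigma$ is the collapse onto
$\sigma/\partial\sigma=S^9$. All cells of dimension $9$ are oriented by $\R^9$.

Let $(\omega_i)_{i\in I}$ be a finite family of substitutions, of scales $m_i$,
with repetitions allowed. Draw an arrow $\sigma\to\sigma'$ between tiles if some
$\omega_i$ is a stamp in $\sigma$ of a cluster whose image contains $\sigma'$. We
call the family {\bf primitive} if this graph is strongly connected and has a
loop. Let
$$
\widehat X=\{(x_n,i_n)_{n\in\Z}\in(\Gamma\times I)^{\Z}\mid x_{n+1}=\omega_{i_n}(x_n)\}
$$
with the left shift $\varphi$. Let $X\subset\widehat X$ consist of the sequences in
which no $x_n$ is blank. By (S1) and (S2) every $\omega_i$ maps a neighborhood of
$\T_*$ into $\T_*$, so $X$ is compact. Note that if $x_n$ is not blank, then
neither is any earlier coordinate.

A {\it past} is a sequence $\xi=((x_n)_{n\le0},(i_n)_{n<0})$ satisfying the same
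relations. For $v\in\R^9$ put $v_0=v$ and $v_n=v_{n+1}/m_{i_n}$. We claim that
there is a unique past $\xi+v=((y_n),(i_n))$ with
$$
\pr y_n=\pr x_n+v_n\quad\text{and}\quad d(x_n,y_n)\to0\ \text{ as }n\to-\infty .
$$
Uniqueness follows from (S1). For existence, choose cellular sections $s_n$
through $x_n$ and put $y_{n+1}=\omega_{i_n}(s_n(\pr x_n+v_n))$ for $n\ll0$. By (S1)
these points do not depend on the sections, and $\omega_{i_n}(y_n)=y_{n+1}$.
There are finitely many cellular sections, so the meaning of $n\ll0$ is uniform
in $\xi$ and in bounded $v$. Hence we obtain a continuous free action of $\R^9$ on
the space of pasts. The formula also shows that $v\mapsto(\xi+v)_0$ takes the
simplices of a translate of our triangulation onto cells of $\Gamma$.

\begin{proposition}\label{smale}
For a primitive family, $(X,\varphi)$ is a mixing Smale space with totally
disconnected stable sets, and $\dim X\le4$.
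\end{proposition}
\begin{proof}
If two orbits stay close, they have the same $i_n$, and the small differences
$\pr x_n-\pr x_n'$ are multiplied by $m_{i_n}$ at each step. So these differences
vanish, and (S1) gives $x_{n+1}=x'_{n+1}$. Thus $\varphi$ is expansive.
If $z$ and $z'$ are close, translate the past of $z'$ by the small vector
$\pr x_0-\pr x_0'$ and continue it with the indices $(i_n)_{n\ge0}$ of $z$. By (S1)
the resulting sequence has the same $x_n$ as $z$ for $n\ge1$, so it lies in $X$.
This gives canonical coordinates. The same reasoning shows that two points are
stably equivalent if and only if their coordinates eventually agree, and
unstably equivalent if and only if their pasts at some time differ by a
translation. Each $\omega_i$ is finite-to-one, so local stable sets are totally
disconnected.

A closed local unstable set embeds in $\R^9\times I^{\N}$, by recording the
translation vector and the indices $(i_n)_{n\ge0}$. By (S2) no $x_n$ lies in the
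$4$-skeleton. So $\pr x_0$ avoids the $4$-skeleton of $\T_m$, where
$m=m_{i_0}\cdots m_{i_{n-1}}$. The complement of that skeleton retracts onto the
dual complex, which has dimension $4$, by a map moving points within simplices.
Recording also the word $i_0\cdots i_{n-1}$, we obtain maps with arbitrarily small
fibres from the local unstable set to $4$-dimensional polyhedra. Hence this set
has dimension at most $4$, and so has $X$.

Let $\omega_a$ be a stamp which gives a loop at a tile $\sigma_0$. It has an inverse
branch which contracts $\sigma_0$ into its interior. Let $p$ be the fixed point of
this branch, and let $\mathbf p\in X$ be the constant sequence $(p,a)$.
Primitivity has the following consequence.
\begin{itemize}
\item[$(*)$] If $\xi$ is a past and $x_0$ is not blank, then for some $v$ with
$|v|\le3$ a composite of boundedly many $\omega_i$ takes $(\xi+v)_0$ to $p$.
\end{itemize}
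Indeed, the points $(\xi+v)_0$ with $|v|\le3$ cover a tile, and a composite of
stamps maps part of that tile onto $\sigma_0$. Applying $(*)$ to the past of
$z\in X$ at a large time shows that the stable set of $\mathbf p$ is dense.
Every non-blank point is the image of a point of $\sigma_0$ under a composite of
stamps, and every point of $\sigma_0$ has a backward $\omega_a$-orbit tending to $p$.
So the unstable set of $\mathbf p$ is dense too. Since $\mathbf p$ is fixed,
canonical coordinates near $\mathbf p$ now show that $\varphi$ is mixing.
\end{proof}

\subsection*{Unstable equivalence algebras}
Each $\omega_i$ induces a self-map of $\Gamma/\T_*$, and we may add these maps in
the stable homotopy category.

\begin{proposition}\label{kth}
For a primitive family, let $\Theta=\sum_{i\in I}\omega_i$. Then
$$
\K(\Ru(X,\varphi))\simeq\bigl(KO\wedge\Sigma^9D(\Gamma/\T_*)\bigr)/(1-\Theta^*).
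$$
\end{proposition}
\begin{proof}
Let $\Xi\subset\widehat X$ and $\Omega$ be the spaces of sequences and of pasts
which are not entirely blank. They are locally compact, and $\Omega$ is invariant
under $\R^9$. For each $N$, recording the past at time $-N$ and the indices
$(i_n)_{n\ge-N}$ identifies $\Xi$ with $\Omega\times I^{\N}$. In these coordinates let
$$
\G_N=(\Omega\rtimes\R^9)\times(I^{\N}\times I^{\N}),
$$
an equivalence relation on $\Xi$. It is the open subgroupoid of $\G_{N+1}$ on which
the two indices $i_{-N-1}$ agree. Put $\G=\bigcup\G_N$. Let $c=\sum m_i^9$, and let
$\nu$ be the Bernoulli measure on $I^{\N}$ with weights $m_i^9/c$. The Haar systems
$c^N\,dv\times\nu$ on the $\G_N$ are compatible. The shift takes $\G_N$ onto
$\G_{N+1}$ and induces an automorphism $\alpha$ of $A=C^*(\G)$.

\smallskip\noindent{\it Morita equivalence}.
Let $\mathcal T$ be the compact set of sequences with $x_0=p$ and $i_n=a$ for
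$n\ge0$. The stable set of $\mathbf p$ in $X$ is the increasing union of its open
subsets $\varphi^{-k}\mathcal T$. By $(*)$, applied at an early time, $\mathcal T$ meets
every $\G$-class in $\Xi$. The open set of sequences with $x_0$ in the interior of
$\sigma_0$ is homeomorphic, by translation, to
$\mathcal T\times\mathrm{Int}\,\sigma_0\times I^{\N}$, and each slice lies in one
class. So $\mathcal T$ and the sets $\varphi^{-k}\mathcal T$ are transversals for $\G$.
The reduction of $\G$ to a transversal is \'etale. Its basic bisections are
obtained by fixing a translation vector and finitely many indices, and these are
the holonomy maps which define the topology of $G_u$. Hence the arrows of $\G$
with range in the stable set of $\mathbf p$ form a $\varphi$-equivariant
equivalence between $G_u$ and $\G$. By \cite{mrw}, $\Ru$ is Morita equivalent to
$A\rtimes_\alpha\Z$.

\smallskip\noindent{\it The inductive limit}.
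Let $B=C_0(\Omega)\rtimes\R^9$. Let $h_i\colon\Omega\to\Omega$ append one step with
index $i$. This is a homeomorphism onto a clopen set, and
$h_i(\xi+v)=h_i(\xi)+m_iv$. We have $C^*(\G_N)\cong B\otimes\mathcal K$, and the
inclusion in $C^*(\G_{N+1})$ is
$$
b\otimes k\mapsto\sum_i\beta_{h_i}(b)\otimes S_ikS_i^*,
$$
where the $S_i$ are the isometries of $L^2(I^{\N},\nu)$ given by prefixing $i$.
Thus $KO_*(A)$ is the stationary limit of $KO_*(B)$ under $\sum\beta_{h_i}$, and
the map $\K(B)\to\K(A)$ intertwines $\sum\beta_{h_i}$ with $\alpha^{-1}$.
Lemmas \ref{cones} and \ref{thom} give
$$
\K(\Ru)\simeq\Sigma^9\K(C_0(\Omega))/(1-\textstyle\sum h_i^*).
$$

\smallskip\noindent{\it Reduction to $\Gamma$}.
Evaluation at $x_0$ gives a homomorphism
$C_0(\Gamma\setminus\T_*)\to C_0(\Omega)$ which intertwines $\omega_i^*$ with $h_i^*$.
Let $H=KO_*(C_0(\Gamma\setminus\T_*))$. Using the coordinates
$(x_{-n},i_{-n},\dots,i_{-1})$, we see that $KO_*(C_0(\Omega))$ is the limit of the
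groups $H^{I^n}$. The operator $(\sum h_i^*)^n$ takes an element of $H^{I^n}$ to
the sum of its components, which lies in $H$. If $y\in H$ dies in $H^{I^n}$, then
$\omega_{i_1}^*\cdots\omega_{i_n}^*y=0$ for all words of length $n$, and so
$(\Theta^*)^ny=0$. Therefore lemma \ref{cones} applies once more.
\end{proof}

\subsection*{Solenoids from a simplicial complex}
Let $Z$ be a finite $4$-connected simplicial complex of dimension at most $9$,
with a base vertex $*$ and at least one other vertex. A simplex of $\Gamma_Z$ is a
simplex of $\T$ together with a coloring of its vertices by vertices of $Z$, such
that the colors span a simplex of $Z$. The blank simplices are those colored $*$.
Colors may be repeated, so every simplex lies in a section. Let
$\kappa\colon\Gamma_Z\to Z$ be the color map. Put $G=\Gamma_Z/\T_*$, and let
$$
\pi\colon G\to Z\wedge\T_+
$$
be induced by $(\kappa,\pr)$.

Any coloring of finitely many points of $\Z^9$ by the vertices of one simplex
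$\rho$ of $Z$ extends to a cluster. Use a fixed vertex of $\rho$ on the rest of a
large cube, and then follow an edge path to $*$ on successive cubical shells.
In particular every tile of $\Gamma_Z$ lies in a cluster.

\begin{lemma}\label{approx}
Let $f\colon Z\to Z$ be a map which sends the $4$-skeleton to $*$. For all large
$m$ there is a substitution $\omega_{f,m}$ of $\Gamma_Z$ of scale $m$ with
$\pi\omega_{f,m}\simeq(f\wedge m_+)\pi$.
\end{lemma}
\begin{proof}
Use the $\ell^1$-metric in barycentric coordinates. Define
$r\colon\Gamma_Z\to\Gamma_Z$ by subtracting $1/20$ from every barycentric
coordinate, replacing negative numbers by zero, and normalizing. Then $r$
preserves each simplex and is linearly homotopic to the identity. It identifies
any two points which lie over the same point of $\T$ and are at distance less
than $1/10$.

For a vertex $x$ of the $m$-th subdivision of $\Gamma_Z$, let $\gamma(x)$ be the
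vertex of $Z$ at which $f\kappa r(x)$ has its largest coordinate, ties being broken
by a fixed order. Let $\omega_{f,m}(x)$ be the vertex $m\cdot\pr x$ with color
$\gamma(x)$. If $m$ is large, then by uniform continuity $\gamma$ is a simplicial
approximation to $f\kappa r$. So $\omega_{f,m}$ extends simplicially, and
$\kappa\omega_{f,m}\simeq f\kappa$ relative to $\T_*$. Two points over the same point
of $\T$ at distance less than $1/20$ lie in small simplices whose corresponding
vertices are identified by $r$. This proves (S1). Condition (S2) holds because
$f\kappa r=*$ on $\T_*$ and on the $4$-skeleton.
\end{proof}

The computation for a single simplex in the next proof is the homological form
of the inflation formula of Bj\"orner, Wachs and Welker (\cite{bww}).

\begin{lemma}\label{conn}
The stable cone $C$ of $\pi$ is $9$-connected. The image of the boundary map
$\pi_{10}C\to\pi_9^s(G)$ lies in the subgroup generated by the classes of clusters.
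\end{lemma}
\begin{proof}
For a subcomplex $Z'\subset Z$, let $h_*(Z')$ be the homology of the cone of
$\Gamma_{Z'}\to Z'\times\T$. Then $h_*(Z)=H_*C$, and $h_*$ has Mayer-Vietoris
sequences.

First let $Z'$ be a closed simplex $\rho$, and fix a vertex $w$ of $\rho$. The map
$\Gamma_\rho\to\T$ has a section, so $h_{k+1}(\rho)$ is the kernel of
$H_k\Gamma_\rho\to H_k\T$. Write the free abelian group on the vertices of $\rho$ as
$\Z w\oplus\Lambda$, where $\Lambda$ is the kernel of the augmentation. The chain
complex of $\Gamma_\rho$ then splits as
$$
C_*(\T)\oplus\bigoplus_{\delta}\Lambda^{\otimes(\dim\delta+1)}\otimes C_*^\delta .
$$
Here $\delta$ runs over the simplices of $\T$, and $C_*^\delta$ is the quotient of
$C_*(\T)$ spanned by the simplices containing $\delta$. The complex $C_*^\delta$
computes the local homology of $\T$, which is $\Z$ in degree $9$. So $h_k(\rho)=0$ for
$k\le9$. Expanding the tensors shows that $h_{10}(\rho)$ is generated by
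differences $u-u_0$ of fundamental cycles of sections, where $u_0$ has constant
color $w$ and $u$ has color $w$ except at the vertices of one simplex $\delta$.

Adding one simplex at a time and using Mayer-Vietoris, we find that $h_k(Z)=0$
for $k\le9$ and that $h_{10}(Z)$ is generated by the images of the groups
$h_{10}(\rho)$. Hence $C$ is $9$-connected and $\pi_{10}C=h_{10}(Z)$.

Given $u$ and $u_0$ as above, lift $\delta$ to $\R^9$ and extend the two colorings
of it to clusters $\tilde u$ and $\tilde u_0$ which have color $w$ near the lift and
agree at all other vertices. The linear homotopy from $\pi\tilde u$ to
$\pi\tilde u_0$ defines an element of $\pi_{10}C$ with boundary
$[\tilde u]-[\tilde u_0]$. The homotopy is stationary off the simplices meeting the
lift of $\delta$, and these embed in $\T$. So the Hurewicz image of this element is
the generator given by $u-u_0$.
\end{proof}

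\begin{theorem}\label{geo}
For every stable self-map $f$ of $Z$ there is a mixing Wieler solenoid
$(X,\varphi)$ with $\dim X\le4$ and
$$
\K(\Ru(X,\varphi))\simeq(KO\wedge\Sigma^9DZ)/(1-f^*).
$$
\end{theorem}
\begin{proof}
By the Freudenthal theorem, $f$ and $-f$ are represented by maps
$f_\pm\colon Z\to Z$. Since $Z$ is $4$-connected, we may assume that they send the
$4$-skeleton to $*$. Let $\iota\colon Z\to Z\wedge\T_+$ be the inclusion over
$0\in\T$. By lemma \ref{conn} there is a stable map $j\colon Z\to G$ with
$\pi j=\iota$. Then $\kappa j=1$, so $Z$ is a stable summand of $G$, and
\begin{equation}\label{summand}
G/(1-jf\kappa)\simeq Z/(1-f).
\end{equation}

\smallskip\noindent{\it Removing the torus}.
Stably $\T_+$ is the ninefold smash power of $S^0\vee S^1$, and multiplication by
$m$ acts as $m^k$ on the spheres of dimension $k$. Put
$n_l=(-1)^{l+1}\binom{10}{l}$ for $1\le l\le10$. Then $\sum n_l=1$, and
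$\sum n_ll^k=0$ for $1\le k\le9$. So for any $m$ the stable map $\sum n_l(lm)_+$
is the projection of $\T_+$ onto $S^0$. Fix a large $m$. For each $l$ take $|n_l|$
copies of $\omega_{f_\pm,lm}$, the sign being that of $n_l$. By lemma \ref{approx}
the sum $\theta$ of these substitutions satisfies
$$
\pi\theta=\iota f\kappa=\pi jf\kappa .
$$
Hence $jf\kappa-\theta$ factors through $\Sigma^{-1}C$. This spectrum is
$8$-connected, so any map from $G$ to it factors through the wedge of the
$9$-cells of $G$. By lemma \ref{conn} we can write
\begin{equation}\label{corr}
jf\kappa=\theta+\sum_s[u_s]q_{\sigma_s}-\sum_t[u_t]q_{\sigma_t}
\end{equation}
for finitely many tiles and non-blank clusters. For each ordered pair of tiles
$(\sigma,\sigma')$ of $\Gamma_Z$, add to both sums a term $[u]q_\sigma$ where $u$
contains $\sigma'$. This does not affect \eqref{corr}.

\smallskip\noindent{\it Removing the signs}.
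For each $t$, attach to $\T_*$ a second copy $d_t$ of one of its $9$-simplices along
the boundary. Call the resulting complex $\Gamma$, so that
$\Gamma/\T_*=G\vee\bigvee_tS^9$. Let $e_t$ be a cluster containing $d_t$ once and no
other tile. Our family consists of the following substitutions:
\begin{itemize}
\item[(a)] those making up $\theta$, extended by blank values on the $d_t$;
\item[(b)] for each $s$, a stamp of $u_s$ in $\sigma_s$;
\item[(c)] for each $t$, a stamp of $e_t$ in $\sigma_t$, two stamps of $e_t$ in $d_t$,
and a stamp of $u_t$ in $d_t$.
\end{itemize}
This family is primitive, and $X$ contains a full $2$-shift. By proposition
\ref{smale}, $X$ is a mixing Wieler solenoid of dimension at most $4$. With
$\mathbf u=([u_t])_t$ and $\mathbf q=(q_{\sigma_t})_t$ we have
$$
1-\Theta=\begin{pmatrix}1-\theta-\sum_s[u_s]q_{\sigma_s}&-\mathbf u\\
-\mathbf q&-1\end{pmatrix}.
$$
Row and column operations, together with \eqref{corr}, reduce this matrix to
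$(1-jf\kappa)\oplus(-1)$. The theorem follows from \eqref{summand} and
proposition \ref{kth}.
\end{proof}

\section{Ruelle algebras for solenoids}
In this section Smale spaces are infinite and irreducible.

\subsection*{Stable and unstable Ruelle algebras}
We begin by descending the duality theorem of \cite{kpw} to the reals.

\begin{proposition}\label{dual}
For every Smale space, $\K(\Ru)$ and $\K(\Rs)$ are finite modules with $\chi=0$,
and $\K(\Rs)\simeq\Sigma D\K(\Ru)$.
\end{proposition}
\begin{proof}
The first assertion concerns complex $K$-theory and is in \cite{kpw,py}. By
proposition \ref{endo} the two modules are dualizable.

Kaminker, Putnam and Whittaker construct a class $\delta\in K_1(R_s\otimes R_u)$
whose slant product is an isomorphism $K^*(R_u)\to K_{*+1}(R_s)$. It is the class
of a unitary in a corner of $R_s\otimes R_u$ (\cite[\S5]{kpw}). This unitary is
built from the unitaries implementing $\varphi$ and from a partial isometry
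determined by a path of projections. The projections are given by real-valued
functions, coming from partitions of unity. The partial isometry, obtained from
the path by polar decompositions, is therefore real as well. So $\delta$ is the
complexification of a class in $KO_1(\Rs\otimes\Ru)$.

The map $\K(\Rs)\wedge_{KO}\K(\Ru)\to\K(\Rs\otimes\Ru)$ is an isomorphism on $KU_*$
by the K\"unneth theorem, and so is an equivalence. Thus the real class defines a
map $\Sigma D\K(\Ru)\to\K(\Rs)$. By the UCT, its effect on $KU_*$ is the slant
product with $\delta$. Hence it is an equivalence.
\end{proof}

\subsection*{One-dimensional solenoids}
As in \cite{yi}, let $(\overline W,\overline f)$ be a one-dimensional solenoid
presented by an orientation preserving map $f$ of a wedge $W$ of $n$ circles which
fixes the branch point. Let $M$ be the adjacency matrix and
$E_M=KO^n/(I-M)$. If $d_1,\dots,d_n$ are the entries of the Smith form of $I-M$,
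then $E_M\simeq\bigoplus KO/d_i$.

\begin{proposition}\label{one}
For such a solenoid,
$$
\K(\Ru)\simeq E_M\oplus\Sigma KO\oplus\Sigma^2KO
\quad\text{and}\quad
\K(\Rs)\simeq E_M\oplus KO\oplus\Sigma^{-1}KO .
$$
In particular $\Ru$ and $\Rs$ are not Morita equivalent.
\end{proposition}
\begin{proof}
The unstable relation is the orbit relation of a flow which $\overline f$ rescales
by the Perron eigenvalue of $M$ (\cite[\S\S3, 4]{yi}). So $\Ru$ is Morita
equivalent to $(C(\overline W)\rtimes\R)\rtimes\Z$. Lemmas \ref{cones} and
\ref{thom} give $\K(\Ru)\simeq\Sigma\K(C(W))/(1-f^*)$. Since $f$ is pointed,
$\Sigma\K(C(W))=\Sigma KO\oplus KO^n$ with $f^*=1\oplus M$. This proves the first
formula. The second follows from proposition \ref{dual}, because
$\Sigma D(KO/d)\simeq KO/d$ for every integer $d$. Finally, $KO_2(\Ru)$ has rank one
and $KO_2(\Rs)$ is finite.
\end{proof}

\subsection*{The range of real Ruelle algebras}

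\begin{theorem}\label{main}
For a real $C^*$-algebra $A$ the following are equivalent.
\begin{itemize}
\item[(1)] $A\cong\Ru(X,\varphi)$ for some Smale space $(X,\varphi)$.
\item[(2)] $A\otimes\C$ is a stable Kirchberg algebra satisfying the UCT whose
groups $K_0$ and $K_1$ are finitely generated and have the same rank.
\item[(3)] $A\cong\Ru(X,\varphi)$ for some mixing Wieler solenoid with $\dim X\le4$.
\end{itemize}
The same is true with $\Rs$ in place of $\Ru$. Moreover, every finite $KO$-module
with $\chi=0$ is the real $K$-theory of such an algebra.
\end{theorem}
\begin{proof}
That (3) implies (1) is trivial, and (1) implies (2) by \cite{kpw,py,pusp}.
Let $E$ be a finite module with $\chi(E)=0$, and write $E\simeq KO\wedge(Y/h)$ as in
theorem \ref{alg}. The spectrum $\Sigma^9DY$ has cells in dimensions $5$ to $9$. By
the Freudenthal theorem it is the suspension spectrum of a $4$-connected finite
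simplicial complex $Z$ of dimension at most $9$, which we may take to have more
than one vertex. Apply theorem \ref{geo} to the stable self-map $f$ of $Z$ dual
to $1-h$. We obtain a mixing Wieler solenoid of dimension at most $4$ with
$\K(\Ru)\simeq E$.

If $A$ satisfies (2), take $E=\K(A)$. Then $A\cong\Ru$ by theorem \ref{class}.
Taking $E=\Sigma D\K(A)$ instead and using proposition \ref{dual}, we get
$A\cong\Rs$.
\end{proof}

\begin{corollary}\label{pairs}
A pair $(A,B)$ of real $C^*$-algebras is isomorphic to the pair $(\Rs,\Ru)$ of a
Smale space if and only if both satisfy condition \textup{(2)} of theorem
\ref{main} and $\K(A)\simeq\Sigma D\K(B)$. For a given Smale space, $\Rs\cong\Ru$ if
and only if $\K(\Ru)\simeq\Sigma D\K(\Ru)$.
\end{corollary}
\begin{proof}
Combine theorems \ref{class} and \ref{main} with proposition \ref{dual}.
\end{proof}

\begin{examples}
(1). For the dyadic solenoid $E_M=0$. Its two real Ruelle algebras have real
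$K$-theory $\Sigma KO\oplus\Sigma^2KO$ and $KO\oplus\Sigma^{-1}KO$.

(2). The four modules $\Sigma^{2k}KO/2$ give four real forms of
$\mathcal O_3\otimes\mathcal K$, distinguished by the degree in which $KO_*$ has order
four. All of them are real Ruelle algebras. Duality replaces $k$ by $-k$ modulo
$4$, so $\Rs\cong\Ru$ for $k=0,2$ but not for $k=1,3$.

(3). Suppose that $K_0(R_u)=0$ and $K_1(R_u)=\Z/3$. Then $2$ is invertible on
$\K(\Ru)$, which must be $\Sigma KO/3$ or $\Sigma^3KO/3$. Duality exchanges these
two modules. So $\Rs\not\cong\Ru$ for every Smale space with these complex
$K$-groups.
\end{examples}

\subsection*{The dimension bound}
Let $S=C^*(G_s)$ be the real stable algebra.

\begin{lemma}\label{tf}
Suppose that $X$ is a Wieler solenoid with $\dim X\le3$. Then $KO_4(S)$ is
torsion-free, and the groups $K_i(S\otimes\C)\otimes\Z/2$ are finite.
\end{lemma}
\begin{proof}
Deeley and Yashinski (\cite{dy}) show that $G_s$ is an increasing union of open
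subgroupoids, each isomorphic to the equivalence relation $R$ of a local
homeomorphism $q$ from the unit space of $G_s$ onto a locally Hausdorff space $Q$.
For the first assertion it is enough to treat $C^*(R)$.

Cover $Q$ by open sets $Q_1,Q_2,\dots$ which are homeomorphic to open subsets of
the unit space. Let $A_j$ be the ideal of $C^*(R)$ given by $Q_1\cup\dots\cup Q_j$.
Then $A_j/A_{j-1}$ is Morita equivalent to $C_0(Z_j)$, where
$Z_j=Q_j\setminus\bigcup_{i<j}Q_i$ is locally compact Hausdorff of dimension at most
$3$. Since $\pi_5KO=\pi_6KO=\pi_7KO=0$, the Atiyah-Hirzebruch spectral sequence gives
$KO_4(C_0(Z_j))=H^0_c(Z_j;\Z)$. So elements of this group are detected by evaluation
at points. By induction on $j$ and exactness, elements of $KO_4(A_j)$ are detected
by the representations $A_j\to\mathcal K(\ell^2(q^{-1}w))$ with
$w\in Q_1\cup\dots\cup Q_j$. Hence $KO_4(A_j)$ embeds in a product of copies of $\Z$,
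and the direct limit is torsion-free.

By \cite[Theorem B]{py}, applied to $\varphi^{-1}$, there is a spectral sequence
from Putnam's homology groups to $K_*(S\otimes\C)$. Only finitely many of those
groups are nonzero, and each is a subquotient of a torsion-free group of finite
rank (\cite[\S5.1]{pu2}). So there is a bound on the number of generators needed
for finitely generated subgroups of $K_i(S\otimes\C)$. The second assertion follows.
\end{proof}

\begin{lemma}\label{dvr}
Suppose that $F/g\simeq\Sigma^6KO/2$ and that $KU_0F\otimes\Z/2$ is finite. Then
$\pi_{-1}F$ has torsion.
\end{lemma}
\begin{proof}
Put $E=\Sigma^6KO/2$ and $L=KU_0F$. We have $KU_0E=\Z/2$ and $KU_1E=0$, while $\pi_0E$
has order four and $\pi_{-1}E$ has order two. By Wood's sequence the
complexification $c\colon\pi_0E\to KU_0E$ is onto.

Assume that $\pi_{-1}F$ is torsion-free. Then $\pi_0F\to\pi_0E$ is onto, so there is
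$y\in\pi_0F$ such that $cy$ maps to the generator of $KU_0E$. It follows that $g$ is
bijective on $KU_1F$ and injective on $L$, and that $L/gL=\Z/2$ is generated by $cy$.
Let $\widehat F=\operatorname{holim}F/g^n$. This module is $2$-complete,
$\widehat F/g\simeq E$, $KU_1\widehat F=0$, and
$KU_0\widehat F=\widehat L=\varprojlim L/g^nL$.

Let $\Z_2$ denote the $2$-adic integers. The $\Z_2[[g]]$-module $\widehat L$ is cyclic
on $cy$. As a ring it is infinite, complete and local with maximal ideal $(g)$, so
it is a discrete valuation ring. Its characteristic is not $2$, since $L/2L$ is
finite. Hence it has a $\Z_2$-basis $cy,gcy,\dots,g^{e-1}cy$. The elements $g^iy$ then
define a map $(KO^\wedge_2)^e\to\widehat F$ which is an isomorphism on $KU_*$, and
hence an equivalence. So $\pi_{-1}\widehat F=0$ and $c\colon\pi_0\widehat F\to\widehat L$ is
bijective. Therefore $\pi_0E\cong\widehat L/g\widehat L=\Z/2$, a contradiction.
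\end{proof}

\begin{theorem}\label{sharp}
If $X$ is a Wieler solenoid with $\K(\Rs)\simeq\Sigma^3KO/2$, or equivalently
$\K(\Ru)\simeq\Sigma^5KO/2$, then $\dim X\ge4$. So the number $4$ in theorem
\ref{main} cannot be lowered.
\end{theorem}
\begin{proof}
Let $F=\Sigma^3\K(S)$ and $g=1-\alpha$, where $\alpha$ is induced by $\varphi$. Then
$F/g\simeq\Sigma^6KO/2$ and $\pi_{-1}F=KO_4(S)$. If $\dim X\le3$, lemmas \ref{tf} and
\ref{dvr} contradict each other.
\end{proof}

\begin{remark}
Theorem \ref{sharp} concerns Smale spaces with totally disconnected stable sets.
We have not determined whether dimension three suffices when both the stable and
the unstable sets may have positive dimension.
\end{remark}

\end{document}
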